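\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hol}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Dinf}{\mathcal D^\infty}
\newcommand{\Einf}{\mathcal E^\infty}
\newcommand{\ER}{\mathcal E^{\mathbb R}}
\newcommand{\Dent}{\mathfrak D}
\newcommand{\Ban}{\mathcal A}
\newcommand{\Sym}{\mathcal S}
\newcommand{\defeq}{\mathrel{:=}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sol}{Sol}
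\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title[Microlocalisation and flatness]{Microlocalisation and flatness for\\operators of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the ring of microdifferential operators of infinite
  order on a complex manifold is not flat over the ring of
  differential operators of infinite order, and that the ring of
  holomorphic microlocal operators is flat over neither of them.  We
  also show that the two microlocal rings are not coherent.  This
  holds in every dimension, at every non-zero covector, and already
  for symbols of arbitrarily slow superpolynomial growth.  As an
  application, we find a finitely presented system whose
  characteristic variety differs from the micro-support of its
  solution complex.
\end{abstract}
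\maketitle

\section{Introduction}

In~\cite{SKK}, Sato, Kawai and Kashiwara localise the theory of linear
differential equations on a complex manifold~\(X\) to the cotangent
bundle \(\pi\colon T^*X\to X\).  They embed the ring~\(\D_X\) of
differential operators into the ring~\(\E_X\) of microdifferential
operators.  Both rings have versions where infinite order is allowed,
and all are contained in the ring~\(\ER_X\) of holomorphic microlocal
operators:
\begin{equation}
  \label{eq:rings}
  \begin{array}{ccccc}
    \pi^{-1}\D_X&\subseteq&\E_X\\
    \cap&&\cap\\
    \pi^{-1}\Dinf_X&\subseteq&\Einf_X&\subseteq&\ER_X.
  \end{array}
\end{equation}
The algebraic foundations of the theory are coherence and flatness
theorems.  The rings \(\D_X\) and~\(\E_X\) are coherent, and~\(\E_X\)
is flat over~\(\pi^{-1}\D_X\).  So microlocalisation is an exact
functor.  In addition, \(\Dinf_X\) is faithfully flat over~\(\D_X\),
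and \(\Einf_X\) and~\(\ER_X\) are faithfully flat over~\(\E_X\) (see
\cite{SKK,KK}).  Mebkhout and Narv\'aez-Macarro give another proof
for~\(\Dinf_X\), based on the continuity of division by operators of
finite order (see \cite{MN,NR}).

Operators of infinite order are needed to transform holonomic systems
into regular ones~\cite{KK} and to write down the local equations
satisfied by theta functions~\cite{SKK:Theta}.  In all the flatness
theorems above, however, the base ring consists of operators of finite
order.  For the three inclusions in the bottom row
of~\eqref{eq:rings}, they imply that the higher Tor groups vanish on
modules induced from finite order.  For other systems, one usually
works with bounded complexes of free modules of finite rank, as in
\cite{KS:Study,PS}, so that flatness plays no role.  To our knowledge,
it has remained open whether these three inclusions are flat.

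We show that none of them is.  More precisely, the three rings agree
on the zero section, and at every other point of~\(T^*X\) each
inclusion fails to be flat on either side (Theorems
\ref{the:flat_D} and~\ref{the:flat_E}).  We also show that the stalks
of \(\Einf_X\) and~\(\ER_X\) at these points are not coherent
(Theorem~\ref{the:coherent}).  One may hope to restore flatness or
coherence by restricting the growth of the symbols, say, to a Gevrey
class.  This is impossible: our results hold for any growth
restriction that is weaker than all polynomial bounds.

The counterexamples use an entire function~\(f\) with a lacunary
sequence of zeros~\(p_j\).  The study of the operator~\(f(\partial)\)
through the exponentials~\(e^{p_j x}\) and interpolation at
the~\(p_j\) is classical (see \cite{Ritt,Kawai}).  We use
interpolation to store an arbitrary sequence of entire functions in a
single operator.  To make the interpolation series converge, we
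multiply these functions by tiny non-zero scalars.  The scalars cancel
in linear relations, so that a finite system of equations still sees
the original sequence.  Thus flatness would force the smaller and the
larger ring to have compatible bounded sequences, and they do not.

For the inclusion \(\pi^{-1}\Dinf_X\subseteq\Einf_X\), this gives two
explicit differential operators without a non-zero common left
multiple, although one of them divides the other in~\(\Einf_X\).  The
inclusion \(\Einf_X\subseteq\ER_X\) is harder.  In dimension one, the
integral kernel of an operator in~\(\Einf_X\) is holomorphic in a full
neighbourhood of the diagonal, whereas the symbol of an operator
in~\(\ER_X\) may be estimated by integrating along one ray.  We
exploit this with polynomials that are small on \([0,1]\) and behave
wildly to the left of~\(0\).  They come from polynomial approximation,
as in the classical constructions of universal functions.

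Finally, we describe two geometric consequences.  The characteristic
variety of a finitely presented \(\Dinf_X\)-module may be smaller than
that of a finitely presented submodule.  And the theorem of Kashiwara
and Schapira that identifies the characteristic variety of a coherent
\(\D_X\)-module with the micro-support of its solution complex fails
for \(\Dinf_X\)-modules, even if they have a finite free resolution.

\section{Basic notions}
\label{sec:basic}

This section collects the definitions and the symbol calculus that we
use, and some estimates for lacunary interpolation.  We refer to
\cite{SKK,AHY} for the theory of the rings in~\eqref{eq:rings}.

Let~\(X\) have dimension \(n\ge1\) and let \(z^*\in T^*X\) be a
non-zero covector.  We choose local coordinates
\(z=(x,y)\in\C\times\C^{n-1}\) with dual coordinates
\(\zeta=(\xi,\eta)\) such that \(z^*=(0;\zeta_0)\) with
\(\zeta_0=(1,0,\dotsc,0)\).  Let \(\partial\defeq\partial/\partial x\).
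We write~\(\Dinf\) for the stalk of~\(\Dinf_X\) at~\(0\), and \(\E\),
\(\Einf\), \(\ER\) for the stalks at~\(z^*\).  The letter~\(C\)
denotes constants, which may change from line to line.

\subsection{Operators and their symbols}

A function \(P(z,\zeta)\) is \emph{infra-exponential} if for each
\(\varepsilon>0\) there is~\(C_\varepsilon\) with
\(\abs{P(z,\zeta)}\le C_\varepsilon e^{\varepsilon\abs{\zeta}}\).  The
ring~\(\Dinf\) consists of the operators
\(P=\sum a_\alpha(z)\partial_z^\alpha\) whose \emph{symbol}
\(P(z,\zeta)\defeq\sum a_\alpha(z)\zeta^\alpha\) is holomorphic and
infra-exponential on \(U\times\C^n\) for some neighbourhood~\(U\)
of~\(0\).  Such an operator acts continuously on \(\Hol(U')\) for each
open \(U'\subseteq U\), and it maps \(e^{\langle z,\zeta\rangle}\) to
\(P(z,\zeta)e^{\langle z,\zeta\rangle}\).

The ring~\(\Einf\) consists of the formal series
\(\sum_{k\in\Z}P_k(z,\zeta)\), where the~\(P_k\) are holomorphic on a
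common conic neighbourhood of~\(z^*\), \(P_k\) is homogeneous of
degree~\(k\) in~\(\zeta\), and
\[
\abs{P_k}\le C_\varepsilon\frac{\varepsilon^k\abs{\zeta}^k}{k!}
\quad(k\ge0,\ \varepsilon>0),\qquad
\abs{P_{-k}}\le \frac{C^k\, k!}{\abs{\zeta}^{k}}\quad(k\ge1).
\]
The product is given by the Leibniz series
\(PQ=\sum_\alpha \partial_\zeta^\alpha P\cdot\partial_z^\alpha Q/\alpha!\),
which converges locally uniformly in each degree.  The subring~\(\E\)
consists of the series with \(P_k=0\) for large~\(k\).  Expanding
symbols in powers of~\(\zeta\) embeds~\(\Dinf\) into~\(\Einf\).

A \emph{symbol at~\(z^*\)} is an infra-exponential holomorphic
function on a set of the form
\(\{(z,\zeta)\in\Gamma:\abs{\zeta}>d\}\), where~\(\Gamma\) is a
neighbourhood of~\(z^*\) that is invariant under positive dilations
of~\(\zeta\).  We always allow to shrink~\(\Gamma\) and to
increase~\(d\).  A symbol is \emph{null} if it is
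\(O(e^{-\delta\abs{\zeta}})\) for some \(\delta>0\).  We use the
following description of~\(\ER\), which goes back to Kataoka and Aoki.
See also~\cite{Komori} for the corresponding isomorphism of sheaves.

\begin{theorem}[\cite{Aoki,AHY}]
  \label{the:symbols}
  The vector space~\(\ER\) is the quotient of the space of symbols
  at~\(z^*\) by the null symbols.  It is a ring that
  contains~\(\Einf\) as a subring, and an element of~\(\Dinf\)
  corresponds to the class of its symbol.  A symbol~\(W\) represents
  the product of the classes of \(P\) and~\(Q\) if and only if there
  is \(L>0\) such that for each \(\varepsilon>0\) there
  is~\(C_\varepsilon\) with
  \begin{equation}
    \label{eq:Leibniz}
    \abs[\bigg]{W-\sum_{\abs{\alpha}<m}
      \frac{\partial_\zeta^\alpha P\cdot\partial_z^\alpha Q}{\alpha!}}
    \le C_\varepsilon\frac{L^m\,m!}{\abs{\zeta}^m}\,
    e^{\varepsilon\abs{\zeta}}
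    \qquad\text{for all }m\ge1.
  \end{equation}
\end{theorem}

In particular, if~\(Q\) does not depend on~\(z\), then we may take the
pointwise product of \(P\) and~\(Q\) for~\(W\).

The formal adjoint is an anti-isomorphism between the stalks at
\(z^*\) and~\(-z^*\).  Composing it with the coordinate change
\(z\mapsto-z\) gives an anti-automorphism~\(\tau\) of~\(\ER\).  It
preserves \(\Dinf\), \(\E\) and~\(\Einf\), fixes the differential
operators with constant coefficients, and satisfies \(\tau(x)=-x\).

Let \(\Dent\subseteq\Dinf\) be the algebra of global sections
of~\(\Dinf_\C\), acting in the variable~\(x\).  It is a Fr\'echet
space with the seminorms
\begin{equation}
  \label{eq:seminorms}
  \norm{P}_{r,\varepsilon}\defeq
  \sup_{\abs{x}\le r}\,\sup_\xi{}\abs{P(x,\xi)}\,e^{-\varepsilon\abs{\xi}}.
\end{equation}
The multiplication in~\(\Dent\), its action on holomorphic functions,
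and~\(\tau\) are continuous.  These are standard consequences of
Cauchy's estimates (compare \cite{MN,NR}).

\subsection{Lacunary interpolation}

We fix positive integers \(p_1,p_2,\dotsc\) with \(p_{j+1}\ge4p_j\)
and let
\[
f(s)\defeq\prod_{j=1}^\infty\Bigl(1-\frac{s}{p_j}\Bigr),\qquad
w(t)\defeq\prod_{j=1}^\infty\Bigl(1+\frac{t}{p_j}\Bigr)
\]
for \(s\in\C\), \(t\ge0\).  The function~\(w\) is increasing and
satisfies \(w\ge1\) and \(w(t+t')\le w(t)w(t')\).  It is
infra-exponential because \(\sum1/p_j<\infty\).

We may make~\(w\) grow as slowly as we like, provided that we allow
more than polynomial growth.  Indeed, let
\(\omega\colon[0,\infty)\to[1,\infty)\) satisfy
\(\omega(t)/t^m\to\infty\) as \(t\to\infty\) for all~\(m\).
Choose~\(p_j\) so large that \(\omega(t)\ge(1+t)^j\) for \(t\ge p_j\).
If \(p_j\le t<p_{j+1}\), then
\(w(t)\le(1+t)^j\prod_{i\ge0}(1+4^{-i})\).  So \(w=O(\omega)\).

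Let~\(\Ban\) be the Banach space of entire functions~\(g\) with
\[
\norm{g}\defeq\sup_{s\in\C}{}\abs{g(s)}/w(\abs{s})<\infty.
\]
It contains~\(f\).  The map \(\Ban\to\Dent\), \(g\mapsto g(\partial)\),
is continuous.  Define
\[
(d_jg)(s)\defeq\frac{g(s)-g(p_j)}{s-p_j},\qquad
\lambda_j\defeq\frac1{f'(p_j)},\qquad
f_j\defeq\lambda_j\cdot d_jf.
\]
Then \(f_j(p_i)=\delta_{ij}\) and \((s-p_j)f_j=\lambda_jf\).

\begin{lemma}
  \label{lem:interpolation}
  We have \(\norm{d_jg}\le w(2)(\norm{g}+\abs{g(p_j)})\) for
  \(g\in\Ban\).  The series \(\sum\abs{\lambda_j}\) and
  \(\sum\norm{f_j}\) converge.  If~\((c_j)\) is a bounded sequence,
  then \(g\defeq\sum c_jf_j\) belongs to~\(\Ban\), it satisfies
  \(g(p_j)=c_j\), and there are \(h_j\in\Ban\) with
  \begin{equation}
    \label{eq:eigenvector}
    gf_j=c_jf_j+h_jf,\qquad \sum\norm{h_j}<\infty.
  \end{equation}
\end{lemma}

\begin{proof}
  Let \(h\defeq g-g(p_j)\).  If \(\abs{s-p_j}\ge1\), then
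  \(\abs{d_jg(s)}\le\abs{h(s)}\).  Otherwise, the maximum principle
  gives \(\abs{d_jg(s)}\le\norm{h}\,w(\abs{s}+2)\).  This proves the
  first claim.  Next,
  \(\abs{f'(p_j)}=p_j^{-1}\prod_{i\ne j}\abs{1-p_j/p_i}\).  Let
  \(j\ge2\).  The factor for \(i=1\) is at least \(p_j/(2p_1)\), those
  for \(1<i<j\) are at least~\(3\), and the product of those for
  \(i>j\) is at least~\(2/3\).  So \(\abs{\lambda_j}\le p_13^{3-j}\).
  And \(\norm{f_j}\le w(2)\abs{\lambda_j}\) by the first claim.
  Finally, \(h_j\defeq\lambda_j\cdot d_jg\)
  satisfies~\eqref{eq:eigenvector}.
\end{proof}

\subsection{Large subrings and flatness}

The next definition lets us treat all growth restrictions at once.

\begin{definition}
  A subring of~\(\Dinf\) is \emph{large} if~\(\tau\) maps it onto
  itself and it contains all differential operators whose symbol is
  \(O(w(\abs{\zeta}))\) near \(z=0\).  A subring of~\(\Einf\) is
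  \emph{large} if it has these properties and contains~\(\E\).  A
  subring of~\(\ER\) is \emph{large} if, in addition, it contains the
  classes of all symbols at~\(z^*\) that are \(O(w(\abs{\zeta}))\).
\end{definition}

Each of the rings \(\Dinf\), \(\Einf\) and~\(\ER\) is large in itself.
We disprove flatness through the following special case of the
equational criterion:

\begin{lemma}
  \label{lem:criterion}
  Let \(R\to S\) be a ring homomorphism with \(S\ne0\) and let
  \(F_1,\dotsc,F_m\in R\).  Assume that the image of~\(F_m\) lies in
  \(SF_1+\dotsb+SF_{m-1}\), and that \(\sum Q_iF_i=0\) with
  \(Q_i\in R\) implies \(Q_m=0\).  Then~\(S\) is not flat as a right
  \(R\)-module.
\end{lemma}

\begin{proof}
  If~\(S\) were flat, then the kernel of the map \(S^m\to S\),
  \((Q_i)\mapsto\sum Q_iF_i\), would be spanned by the kernel of the
  corresponding map \(R^m\to R\).  So it would be contained in
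  \(S^{m-1}\times\{0\}\).  But it has an element with last
  entry~\(1\).
\end{proof}

If~\(\tau\) preserves both \(R\) and~\(S\), then flatness on the left
and on the right are equivalent.

\section{Flatness over differential operators}
\label{sec:flat_D}

Let
\begin{equation}
  \label{eq:FA}
  F\defeq f(\partial),\qquad
  A\defeq\sum_{j=1}^\infty e^{-p_j^2}\,x^{j-1}e^{-p_jx}\,f_j(\partial).
\end{equation}
For \(\abs{x}\le r\), the coefficient of~\(f_j(\partial)\) is at most
\(e^{-p_j^2+2rp_j}\le C_re^{-p_j}\) in absolute value.  So
Lemma~\ref{lem:interpolation} shows that \(A\in\Dent\).  The symbols
of \(F\) and~\(A\) are \(O(w(\abs{\xi}))\), locally uniformly
in~\(x\).

\begin{proposition}
  \label{pro:free}
  If \(P,Q\in\Dinf\) satisfy \(PF+QA=0\), then \(P=Q=0\).
\end{proposition}

\begin{proof}
  The function \(e^{p_jx}y^\alpha\) is annihilated by~\(F\), and~\(A\)
  maps it to \(e^{-p_j^2}x^{j-1}y^\alpha\).  So~\(Q\) annihilates all
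  monomials.  Then its coefficients vanish by induction.  Hence
  \(PF=0\).  The symbol of~\(PF\) is \(P(z,\zeta)f(\xi)\).  So
  \(P=0\).
\end{proof}

In contrast, microdifferential operators do not see exponentially
small values at the zeros of~\(f\):

\begin{lemma}
  \label{lem:division}
  Let~\(a_j\) be holomorphic functions on a disc \(U\subseteq\C\)
  around~\(0\) with \(\abs{a_j}\le Ce^{-\delta p_j}\) for some
  \(\delta>0\).  There is a microdifferential operator~\(B\) of order
  at most~\(-1\), defined for \(x\in U\) and \(\xi\ne0\), with
  \[
  \sum_{j=1}^\infty a_j(x)f_j(\partial)=B\cdot f(\partial).
  \]
\end{lemma}

\begin{proof}
  Let \(B_k\defeq\sum_j\lambda_jp_j^ka_j\) for \(k\ge0\).  Since
  \(p^ke^{-\delta p}\le k!\,\delta^{-k}\) for \(p>0\) and
  \(\sum\abs{\lambda_j}<\infty\), we get
  \(\abs{B_k}\le Ck!\,\delta^{-k}\).  So
  \(B\defeq\sum_{k\ge0}B_k(x)\partial^{-k-1}\) is a microdifferential
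  operator.  Write \(f(s)=\sum\varphi_ms^m\).  The coefficient
  of~\(\partial^l\) in \(B\cdot f(\partial)\) is
  \[
  \sum_{m\ge\max\{0,l+1\}}\varphi_mB_{m-l-1}
  =\sum_j\lambda_ja_j\sum_{m\ge\max\{0,l+1\}}\varphi_mp_j^{m-l-1}.
  \]
  The double series converges absolutely because
  \(\sum_m\abs{\varphi_m}p^m=w(p)\) is infra-exponential.  If \(l<0\),
  then the inner sum is \(p_j^{-l-1}f(p_j)=0\).  If \(l\ge0\), then it
  is the coefficient of~\(s^l\) in~\(d_jf\).  This gives the claim
  because \(f_j=\lambda_j\cdot d_jf\).
\end{proof}

\begin{theorem}
  \label{the:flat_D}
  Let~\(R\) be a large subring of~\(\Dinf\) and let \(S\supseteq R\)
  be a large subring of \(\Einf\) or~\(\ER\).  Then~\(S\) is neither
  left nor right flat over~\(R\).  In particular, \(\Einf\)
  and~\(\ER\) are not flat over~\(\Dinf\).
\end{theorem}

\begin{proof}
  We have \(F,A\in R\).  Lemma~\ref{lem:division} gives
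  \(B\in\E\subseteq S\) with \(A=BF\).  By
  Proposition~\ref{pro:free}, Lemma~\ref{lem:criterion} applies to
  \((F_1,F_2)=(F,A)\).  Use~\(\tau\) for the other side.
\end{proof}

The same argument excludes any other flat microlocalisation in
which~\(F\) is inverted:

\begin{corollary}
  Let \(\Dinf\to S\) be a homomorphism to a non-zero ring.  If the
  image of~\(F\) has a left inverse, then~\(S\) is not flat as a right
  \(\Dinf\)-module.
\end{corollary}

\begin{proof}
  Here \(SF=S\).  Apply Proposition~\ref{pro:free} and
  Lemma~\ref{lem:criterion}.
\end{proof}

\section{Flatness over microdifferential operators}
\label{sec:flat_E}

\begin{theorem}
  \label{the:flat_E}
  Let~\(R\) be a large subring of~\(\Einf\) and let \(S\supseteq R\)
  be a large subring of~\(\ER\).  Then~\(S\) is neither left nor right
  flat over~\(R\).  In particular, \(\ER\) is not flat over~\(\Einf\).
\end{theorem}

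The proof occupies this section.  By Lemma~\ref{lem:division}, very
small values at the zeros of~\(f\) are already lost in~\(\Einf\) if we
interpolate with functions of~\(\partial\).  Therefore, we now use
functions of the Euler operators
\[
\theta\defeq\partial x=x\partial+1,\qquad
H\defeq\tau(\theta)=-x\partial.
\]

\begin{lemma}
  \label{lem:calculus}
  Let \(Y\in\{\theta,H\}\).  If \(g=\sum\gamma_ks^k\) is an
  infra-exponential entire function, then
  \(g(Y)\defeq\sum\gamma_kY^k\) converges absolutely in~\(\Dent\).
  The map \(g\mapsto g(Y)\) is an algebra homomorphism, and
  \(\tau(g(\theta))=g(H)\).  For \(g\in\Ban\), the symbol of~\(g(Y)\)
  satisfies
  \begin{equation}
    \label{eq:calculus}
    \abs{g(Y)(x,\xi)}\le C\norm{g}\,w(2\abs{x\xi}).
  \end{equation}
\end{lemma}

\begin{proof}
  Left multiplication by \(\theta\) and~\(H\) acts on symbols by
  \(x\partial_x+x\xi+1\) and \(-(x\partial_x+x\xi)\), respectively.
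  So the symbol of~\(Y^k\) is \(\pm\sigma_k(x\xi)\) for a
  polynomial~\(\sigma_k\) of degree~\(k\) with non-negative
  coefficients, and \(\sigma_{k+1}(t)\le(k+t+1)\sigma_k(t)\) for
  \(t\ge0\).  Hence \(\sigma_k(t)\le(k+t)^k\).  Assume
  \(\abs{g(s)}\le Mv(\abs{s})\), where either \(v=w\) or
  \(v(t)=e^{\varepsilon t}\) with \(0<\varepsilon\le1/4\).  Cauchy's
  estimate on the circle of radius \(2(k+t)\) gives
  \[
  \abs{\gamma_k}\,\sigma_k(t)\le M\,2^{-k}v(2k)\,v(2t).
  \]
  In both cases, \(\sum2^{-k}v(2k)<\infty\).  This
  proves~\eqref{eq:calculus} and the absolute convergence
  in~\(\Dent\).  The other claims follow because the multiplication
  and~\(\tau\) are continuous.
\end{proof}

In particular, the maps \(\Ban\to\Dent\), \(g\mapsto g(Y)\), are
continuous.

\subsection{Volterra operators}

Let \(n=1\) in this subsection.  Then any \(Q\in\Einf\) has the form
\(\sum_{k\in\Z}q_k(x)\partial^k\).  If \(r\in(0,1]\) is small enough,
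then
\[
K(x,t)\defeq\sum_{k=1}^\infty q_{-k}(x)\frac{(x-t)^{k-1}}{(k-1)!}
\]
is holomorphic for \(\abs{x},\abs{t}<r\), and
\[
(T_Qh)(x)\defeq\sum_{k=0}^\infty q_k(x)h^{(k)}(x)
+\int_0^xK(x,t)h(t)\,\mathrm{d}t
\]
defines a continuous operator on the holomorphic functions on the disc
\(\abs{x}<r\).  This is the usual realisation of~\(\partial^{-1}\) by
integration.  The map \(Q\mapsto T_Q\) is linear, but not
multiplicative.  The following weaker property is enough for us:

\begin{lemma}
  \label{lem:Volterra}
  Let \(Q,P\in\Einf\), \(m\ge1\) and \(\beta\in\C[x]\).  If
  \(P-\beta(x)\in\Einf\cdot(\theta-m)\), then
  \(T_{QP}(x^{m-1})=T_Q(\beta x^{m-1})\) near~\(0\).
\end{lemma}

\begin{proof}
  Let \(V(Q)\defeq K(x,0)\).  Comparing the series shows that
  \[
  T_Q(x^{m-1})=(m-1)!\cdot V(Q\partial^{-m}).
  \]
  The coefficient of~\(\partial^{-k}\) in~\(Qx\) is
  \(xq_{-k}+(1-k)q_{1-k}\).  So the series for \(V(Qx)\) telescopes
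  to~\(0\).  That is, \(V\) vanishes on the left ideal
  \(\Einf\cdot x\).  Now
  \[
  x\partial^{-m}=m\partial^{-m-1}+\partial^{-m}x,\qquad
  (\theta-m)\partial^{-m}=\partial^{1-m}x.
  \]
  The first identity gives \(T_{Qx}(x^{m-1})=T_Q(x^m)\) for all \(Q\)
  and~\(m\), and hence \(T_{Q\beta}(x^{m-1})=T_Q(\beta x^{m-1})\).
  The second one gives \(T_{Q'(\theta-m)}(x^{m-1})=0\) for all
  \(Q'\in\Einf\).
\end{proof}

\begin{lemma}
  \label{lem:wild}
  There are polynomials~\(\beta_j\) with
  \(\abs{\beta_j}\le2^{-p_j}\) on \([0,1]\) and with the following
  property.  If \(Q\in\Einf\) and the functions
  \(T_Q(\beta_jx^{p_j-1})\) are uniformly bounded in a neighbourhood
  of~\(0\), then \(Q=0\).
\end{lemma}

\begin{proof}
  For \(N,l\ge1\), let \(a_N\defeq-1/N\), let~\(\Delta_N\) be the
  closed disc with centre~\(2a_N\) and radius~\(1/N\), and let
  \(Z_N\defeq\Delta_N\cup[a_N,1]\).  Define~\(\psi_{N,l}\) on~\(Z_N\)
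  to be \((x-a_N)^l/l!\) on~\(\Delta_N\) and~\(0\) on \([a_N,1]\).
  For any \(m\ge1\), the function \(x^{1-m}\psi_{N,l}\), taken to
  be~\(0\) on \([a_N,1]\), is continuous on~\(Z_N\) and holomorphic in
  the interior.  The complement of~\(Z_N\) is connected.  So this
  function is a uniform limit of polynomials by Mergelyan's Theorem
  \cite[Theorem~20.5]{Rudin}.

  Choose a sequence \((N_j,l_j)\) in which each pair \((N,l)\) occurs
  infinitely often.  Choose polynomials~\(\beta_j\) with
  \[
  \abs{\beta_j-j\,x^{1-p_j}\psi_{N_j,l_j}}\le3^{-p_j}
  \qquad\text{on }Z_{N_j}.
  \]
  They satisfy the required bound on \([0,1]\).  Let
  \(\psi_j\defeq\beta_jx^{p_j-1}/j\).  Since \(\abs{x}\le3\)
  on~\(Z_{N_j}\), we have \(\abs{\psi_j-\psi_{N_j,l_j}}\le1/j\) there.

  Assume that the functions \(T_Q(\beta_jx^{p_j-1})\) are uniformly
  bounded for \(\abs{x}<r\), with~\(r\) as small as above.  Then
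  \(T_Q\psi_j\to0\) on this disc.  Fix \(N>3/r\) and \(l\ge1\), and
  let~\(x\) be an interior point of~\(\Delta_N\).  We compute the
  integral in \((T_Q\psi_j)(x)\) along the segments from~\(0\)
  to~\(a_N\) and from~\(a_N\) to~\(x\), which lie in~\(Z_N\).  Letting
  \(j\to\infty\) through the indices with \((N_j,l_j)=(N,l)\) gives
  \[
  0=\sum_{k=0}^\infty q_k(x)\psi_{N,l}^{(k)}(x)
  +\int_{a_N}^xK(x,t)\psi_{N,l}(t)\,\mathrm{d}t
  =\Phi_l(x,a_N),
  \]
  where
  \[
  \Phi_l(x,a)\defeq\sum_{k\le l}q_k(x)\frac{(x-a)^{l-k}}{(l-k)!}.
  \]
  The function~\(\Phi_l\) is holomorphic for \(\abs{x},\abs{a}<r\).
  So \(\Phi_l(x,a_N)=0\) for all~\(x\).  Since \(a_N\to0\), it follows
  that \(\Phi_l=0\).  Expanding in~\(a\) around \(a=x\), we get
  \(q_k=0\) for all \(k\le l\).  As~\(l\) is arbitrary, \(Q=0\).
\end{proof}

\subsection{The three operators}

Now let~\(n\) be arbitrary again.  We fix polynomials~\(\beta_j\) as
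in Lemma~\ref{lem:wild}.  Let
\[
\Omega\defeq\{(x,\xi)\in\C^2:\abs{x}<1,\ \abs{\xi}>1,\
\operatorname{Re}\xi>\abs{\xi}/2\}.
\]
Let~\(\Sym\) be the Fr\'echet space of holomorphic functions
on~\(\Omega\) for which the seminorms~\eqref{eq:seminorms}, with the
supremum taken inside~\(\Omega\), are finite for all \(r<1\) and
\(\varepsilon>0\).  Its elements are symbols at~\(z^*\) that do not
depend on \(y\) and~\(\eta\).  For \(D\in\Dent\) and \(P\in\Sym\), let
\begin{equation}
  \label{eq:action}
  D\bullet P\defeq e^{-x\xi}D(e^{x\xi}P)
  =\sum_{k=0}^\infty\frac{\partial_\xi^kD\cdot\partial_x^kP}{k!}.
\end{equation}
If~\(P\) does not depend on~\(x\), then this is the pointwise product
of~\(P\) with the symbol of~\(D\).  The next lemma allows us to verify
identities in~\(\ER\) by manipulating convergent series.

\begin{lemma}
  \label{lem:module}
  Formula~\eqref{eq:action} defines a jointly continuous left
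  \(\Dent\)-module structure on~\(\Sym\).  The canonical map
  \(\Sym\to\ER\) is \(\Dent\)-linear.
\end{lemma}

\begin{proof}
  Let \(\abs{x}\le r<r'<1\).  Cauchy's estimate on a circle of
  radius~\(k/\varepsilon\) gives
  \(\abs{\partial_\xi^kD}\le\norm{D}_{r,\varepsilon}(e\varepsilon)^k
  e^{\varepsilon\abs{\xi}}\).  And
  \(\abs{\partial_x^kP}/k!\le\norm{P}_{r',\varepsilon}(r'-r)^{-k}
  e^{\varepsilon\abs{\xi}}\).  Let~\(\varepsilon\) be so small that
  \(\rho\defeq e\varepsilon/(r'-r)\le1/2\).  Then the sum of the terms
  with \(k\ge m\) in~\eqref{eq:action} is bounded by
  \[
  2\norm{D}_{r,\varepsilon}\norm{P}_{r',\varepsilon}\,
  \rho^me^{2\varepsilon\abs{\xi}}.
  \]
  For \(m=0\), this shows that \(D\bullet P\in\Sym\) and that the
  action is continuous.  The module axioms follow from the first
  formula in~\eqref{eq:action}.  For \(m\ge1\), we use
  \(\rho^m\le m!\,\abs{\xi}^{-m}e^{\rho\abs{\xi}}\).  Since
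  \(2\varepsilon+\rho\) may be made arbitrarily small and
  \(\abs{\zeta}\le2\abs{\xi}\) near~\(z^*\), we
  get~\eqref{eq:Leibniz} with \(L=2\).  So \(D\bullet P\) represents
  the product of \(D\) and~\(P\) in~\(\ER\).
\end{proof}

Let \(m\ge1\).  Then
\[
(H-m)\bullet(x^k\xi^{-l-1})=-x^{k+1}\xi^{-l}-(k+m)x^k\xi^{-l-1}.
\]
Modulo \((H-m)\bullet\C[x,\xi^{-1}]\), induction therefore gives
\[
(-x)^k\equiv m(m+1)\dotsm(m+k-1)\,\xi^{-k}
=\frac{\xi^m}{(m-1)!}\int_0^\infty t^{k}\,t^{m-1}e^{-t\xi}\,\mathrm{d}t.
\]
We apply this to the monomials of~\(\beta_j\) with \(m=p_j\), and we
split the integral at \(t=1\).  The result is a decomposition
\begin{equation}
  \label{eq:decomposition}
  \beta_j(-x)=b_j(\xi)+\nu_j(\xi)+(H-p_j)\bullet u_j,
\end{equation}
where \(u_j\in\C[x,\xi^{-1}]\),
\[
b_j(\xi)\defeq\frac{\xi^{p_j}}{(p_j-1)!}
\int_0^1\beta_j(t)\,t^{p_j-1}e^{-t\xi}\,\mathrm{d}t,
\]
and~\(\nu_j\) is given by the same formula with the integral over
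\([1,\infty)\).  On~\(\Omega\), the bound for~\(\beta_j\) on
\([0,1]\) implies
\begin{equation}
  \label{eq:b_bounded}
  \abs{b_j(\xi)}\le2^{-p_j}
  \Bigl(\frac{\abs{\xi}}{\operatorname{Re}\xi}\Bigr)^{p_j}\le1.
\end{equation}
For fixed~\(j\), the function~\(u_j\) is bounded on~\(\Omega\), and
\(\nu_j=O(\abs{\xi}^{p_j}e^{-\abs{\xi}/2})\).  So we may choose
\(c_j\in(0,1]\) with
\begin{equation}
  \label{eq:choice_c}
  c_j\abs{\beta_j(x)}\le1\ \text{ for }\abs{x}\le j,\qquad
  c_j\abs{u_j}\le1\ \text{ and }\
  c_j\abs{\nu_j}\le e^{-\abs{\xi}/4}\ \text{ on }\Omega.
\end{equation}
Let \(g\defeq\sum c_jf_j\in\Ban\) and
\[
F_1\defeq f(\theta),\qquad
F_2\defeq g(\theta),\qquad
F_3\defeq\sum_{j=1}^\infty c_j\beta_j(x)f_j(\theta).
\]
The functions~\(c_j\beta_j\) are locally uniformly bounded on~\(\C\).
So Lemmas \ref{lem:interpolation} and~\ref{lem:calculus} show that
these three operators belong to~\(\Dent\) and that their symbols are
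\(O(w(\abs{\xi}))\) for \(\abs{x}\le1/2\).

\begin{proposition}
  \label{pro:no_relation}
  If \(Q_1,Q_2,Q_3\in\Einf\) satisfy \(Q_1F_1+Q_2F_2+Q_3F_3=0\), then
  \(Q_3=0\).
\end{proposition}

\begin{proof}
  First let \(n=1\).  Fix~\(j\).  We have
  \(f_i=\delta_{ij}+(d_jf_i)\cdot(s-p_j)\), and
  \(\sum_i\norm{d_jf_i}<\infty\) by Lemma~\ref{lem:interpolation}.
  Hence
  \[
  F_3-c_j\beta_j(x)
  =\Bigl(\sum_ic_i\beta_i(x)\,(d_jf_i)(\theta)\Bigr)\cdot(\theta-p_j),
  \]
  where the series converges in~\(\Dent\).  Similarly,
  \(F_1=(d_jf)(\theta)\cdot(\theta-p_j)\) and
  \(F_2-c_j=(d_jg)(\theta)\cdot(\theta-p_j)\).  So
  Lemma~\ref{lem:Volterra} turns the given relation into
  \[
  c_jT_{Q_2}(x^{p_j-1})+c_jT_{Q_3}(\beta_jx^{p_j-1})=0.
  \]
  We cancel~\(c_j\).  By analytic continuation, the resulting equation
  holds for all~\(j\) on a fixed disc \(\abs{x}<r\le1\) on which
  \(T_{Q_2}\) and~\(T_{Q_3}\) are defined.  The monomials are
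  uniformly bounded on this disc, and~\(T_{Q_2}\) is continuous.
  Hence the functions \(T_{Q_3}(\beta_jx^{p_j-1})\) are uniformly
  bounded for \(\abs{x}\le r/2\).  Then \(Q_3=0\) by
  Lemma~\ref{lem:wild}.

  Now let \(n>1\).  For \(P=\sum P_k\in\Einf\) and multi-indices
  \(\alpha,\gamma\), let
  \[
  P^{\alpha,\gamma}\defeq
  \sum_k(\partial_y^\alpha\partial_\eta^\gamma P_k)(x,0,\xi,0).
  \]
  By Cauchy's estimates, this is a microdifferential operator of
  infinite order in the single variable~\(x\).  If \(D\in\Dent\), then
  \((PD)^{\alpha,\gamma}=P^{\alpha,\gamma}D\) because the symbol
  of~\(D\) does not involve \(y\) and~\(\eta\).  So
  \(\sum Q_i^{\alpha,\gamma}F_i=0\).  The first case shows that
  \(Q_3^{\alpha,\gamma}=0\) for all \(\alpha,\gamma\).  Thus
  \(Q_3=0\).
\end{proof}

In particular, \(F_1\) and~\(F_3\) have no non-zero common left
multiple in~\(\Einf\).

\begin{proposition}
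  \label{pro:relation}
  If~\(S\) is a large subring of~\(\ER\), then \(F_3\in SF_1+SF_2\).
\end{proposition}

\begin{proof}
  Since \(\tau(S)=S\), it is equivalent to prove
  \(\tau(F_3)\in f(H)S+g(H)S\).  Let~\(h_j\) be as
  in~\eqref{eq:eigenvector}.  Define
  \[
  W_1\defeq\sum_j\bigl(c_j\lambda_ju_j-h_j(H)\bullet b_j\bigr),\quad
  W_2\defeq\sum_jf_j(H)\bullet b_j,\quad
  W_0\defeq\sum_jf_j(H)\bullet c_j\nu_j.
  \]
  These series converge in~\(\Sym\) by Lemma~\ref{lem:interpolation},
  \eqref{eq:calculus}, \eqref{eq:b_bounded} and~\eqref{eq:choice_c}.
  Since \(b_j\) and~\(\nu_j\) do not depend on~\(x\), the same
  estimates show that \(W_1\) and~\(W_2\) are \(O(w(\abs{\xi}))\) for
  \(\abs{x}\le1/2\) and that~\(W_0\) is
  \(O(w(\abs{\xi})e^{-\abs{\xi}/4})\) there.  So the classes of
  \(W_1\) and~\(W_2\) belong to~\(S\), and~\(W_0\) is null.

  We have \(f_j(H)(H-p_j)=\lambda_jf(H)\), and
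  \(c_jf_j(H)=g(H)f_j(H)-f(H)h_j(H)\) by~\eqref{eq:eigenvector}.
  Together with~\eqref{eq:decomposition}, this gives
  \begin{multline*}
    c_jf_j(H)\bullet\beta_j(-x)
    =f(H)\bullet\bigl(c_j\lambda_ju_j-h_j(H)\bullet b_j\bigr)\\
    +g(H)\bullet\bigl(f_j(H)\bullet b_j\bigr)+f_j(H)\bullet c_j\nu_j.
  \end{multline*}
  We sum over~\(j\), using the continuity in Lemma~\ref{lem:module}.
  Since \(\tau(F_3)=\sum c_jf_j(H)\beta_j(-x)\), the left hand side
  becomes \(\tau(F_3)\bullet1\), which is the symbol of~\(\tau(F_3)\).
  The right hand side becomes
  \(f(H)\bullet W_1+g(H)\bullet W_2+W_0\).  Mapping this equation
  to~\(\ER\) proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:flat_E}}]
  The operators \(F_1,F_2,F_3\) belong to~\(R\).  They satisfy the
  assumptions of Lemma~\ref{lem:criterion} by Propositions
  \ref{pro:no_relation} and~\ref{pro:relation}.  So~\(S\) is not right
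  flat over~\(R\).  Use~\(\tau\) for the other side.
\end{proof}

\section{Coherence}
\label{sec:coherence}

A ring is \emph{left coherent} if the left module of relations between
finitely many elements is always finitely generated.  The stalks of a
coherent sheaf of rings have this property.  To show that it fails
here, we use that the decay rate of a null symbol may be arbitrarily
small.

Choose a map \(\kappa\colon\N_{\ge1}\to\N_{\ge1}\) that takes each
value infinitely often.  For \(k\ge1\), let \(J_k\subseteq\ER\) be the
set of classes of symbols~\(Q\) for which there are \(C,r,\delta>0\)
with
\begin{equation}
  \label{eq:Jk}
  \abs{Q(z,p_j\zeta_0)}\le Ce^{-\delta p_j}
  \qquad\text{for }\abs{z}<r\text{ and all large }j\in\kappa^{-1}(k).
\end{equation}
Null symbols satisfy this condition.  So it depends only on the class
of~\(Q\).

\begin{lemma}
  \label{lem:Jk}
  The subset~\(J_k\) is a left ideal in~\(\ER\).
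\end{lemma}

\begin{proof}
  It is clearly a vector subspace.  Let~\(Q\) satisfy~\eqref{eq:Jk},
  let~\(P\) be any symbol, and let~\(W\) represent their product.  We
  evaluate at \((z,p\zeta_0)\), where~\(z\) is small and \(p=p_j\) for
  a large \(j\in\kappa^{-1}(k)\).  Apply Cauchy's estimates to~\(P\)
  on a polydisc in~\(\zeta\) of radius proportional to~\(p\), and
  to~\(Q\) on a fixed polydisc in~\(z\).  They give
  \[
  \sum_{\abs{\alpha}=i}
  \frac{\abs{\partial_\zeta^\alpha P\cdot\partial_z^\alpha Q}}{\alpha!}
  \le C_\varepsilon\frac{L^i\,i!}{p^i}\,e^{(\varepsilon-\delta)p}
  \]
  for all \(i\ge0\) and \(\varepsilon>0\), with~\(L\) independent
  of~\(\varepsilon\).  We may assume that~\eqref{eq:Leibniz} holds
  with the same~\(L\).  Let \(m\defeq\lfloor p/(eL)\rfloor\).  Then
  \(L^ii!/p^i\le(Li/p)^i\le e^{-i}\) for \(i\le m\).
  So~\eqref{eq:Leibniz} implies
  \[
  \abs{W(z,p\zeta_0)}\le
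  C_\varepsilon\bigl(e^{(\varepsilon-\delta)p}+e^{\varepsilon p-m}\bigr).
  \]
  This decays exponentially in~\(p\) if
  \(\varepsilon<\min\{\delta,1/(eL)\}\).
\end{proof}

\begin{theorem}
  \label{the:coherent}
  A large subring of \(\Einf\) or~\(\ER\) is neither left nor right
  coherent.  In particular, the sheaves of rings \(\Einf_X\)
  and~\(\ER_X\) are not coherent on any non-empty open subset
  of~\(T^*X\).
\end{theorem}

\begin{proof}
  Let~\(R\) be such a subring.  Let \(c_j\defeq e^{-p_j/\kappa(j)}\)
  and \(g\defeq\sum c_jf_j\).  The left ideal
  \[
  I\defeq\{Q\in R:Q\,g(\partial)\in R\,f(\partial)\}
  \]
  is a quotient of the module of relations between \(g(\partial)\)
  and~\(f(\partial)\).  We show that it is not finitely generated.
  This suffices because \(\tau(R)=R\).

  Let \(\chi_k\defeq\sum_{\kappa(j)=k}f_j\in\Ban\).
  By~\eqref{eq:eigenvector},
  \[
  \chi_kg=\sum_{\kappa(j)=k}e^{-p_j/k}f_j
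  +\Bigl(\sum_{\kappa(j)=k}h_j\Bigr)f.
  \]
  When we substitute~\(\partial\), the first sum becomes an element of
  \(\E f(\partial)\) by Lemma~\ref{lem:division}.  The sum in brackets
  belongs to~\(\Ban\).  So \(\chi_k(\partial)\in I\).  And
  \(\chi_k(\partial)\notin J_k\) because \(\chi_k(p_j)=1\) for the
  infinitely many \(j\in\kappa^{-1}(k)\).  Hence \(I\nsubseteq J_k\)
  for all~\(k\).

  Now let \(Q\in I\), say, \(Qg(\partial)=Pf(\partial)\).  Choose
  symbols for \(P\) and~\(Q\).  Then
  \(Q(z,\zeta)g(\xi)-P(z,\zeta)f(\xi)\) is
  \(O(e^{-\delta\abs{\zeta}})\) for some \(\delta>0\).  Evaluating at
  \(\zeta=p_j\zeta_0\) gives
  \[
  \abs{Q(z,p_j\zeta_0)}\le Ce^{-(\delta-1/\kappa(j))p_j}
  \]
  for small~\(z\) and large~\(j\).  So \(Q\in J_k\) for all
  \(k>1/\delta\).  If~\(I\) were finitely generated, then all its
  generators would lie in~\(J_k\) for some~\(k\).  Then
  \(I\subseteq J_k\) by Lemma~\ref{lem:Jk}, which is impossible.
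\end{proof}

\section{Characteristic varieties and micro-supports}
\label{sec:characteristic}

We end with the geometry of the example in Section~\ref{sec:flat_D}.
Define the \emph{characteristic variety} \(\Ch(\mathcal N)\) of a
\(\Dinf_X\)-module~\(\mathcal N\) as the closure of the set of points
in~\(T^*X\) where
\(\ER_X\otimes_{\pi^{-1}\Dinf_X}\pi^{-1}\mathcal N\) has a non-zero
stalk.  Let
\(\Sol(\mathcal N)\defeq R\mathcal Hom_{\Dinf_X}(\mathcal N,\Hol_X)\).
If~\(\mathcal N\) is induced from a coherent \(\D_X\)-module, then
\(\Ch(\mathcal N)\) is the usual characteristic variety by faithful
flatness.  It is then equal to the micro-support of
\(\Sol(\mathcal N)\) by \cite[Theorem~11.3.3]{KS:Sheaves}.

Let \(X=\C\).  The operators \(F\) and~\(A\) in~\eqref{eq:FA} are
global sections of~\(\Dinf_X\).  Let
\[
\mathcal L\defeq\Dinf_X/\Dinf_XF,\qquad
\mathcal M\defeq\Dinf_X/(\Dinf_XF+\Dinf_XA).
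\]
The proof of Proposition~\ref{pro:free} works at any point of~\(\C\).
So there are exact sequences
\begin{equation}
  \label{eq:sequences}
  0\to\Dinf_X\to\mathcal L\to\mathcal M\to0,\qquad
  0\to(\Dinf_X)^2\to\Dinf_X\to\mathcal M\to0.
\end{equation}

\begin{proposition}
  We have \(\Ch(\mathcal L)=\Ch(\mathcal M)=\C\times[0,\infty)\).
  Nevertheless, \(\mathcal L\) has a free submodule of rank one, with
  characteristic variety~\(T^*X\), and the micro-support of
  \(\Sol(\mathcal M)\) is~\(T^*X\).
\end{proposition}

\begin{proof}
  Let \((x_0,\xi_0)\in T^*X\) with \(\xi_0\ne0\).  By
  Lemma~\ref{lem:division}, the microlocalisations of \(\mathcal L\)
  and~\(\mathcal M\) have the same stalk there.  It is the quotient of
  the space of symbols by the null symbols and the multiples
  of~\(f(\xi)\).  If \(\xi_0>0\), then the class of~\(1\) is non-zero
  because \(f(p_j)=0\) for all~\(j\).  Otherwise, \(\xi_0\) is
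  interior to a closed sector that does not meet \((0,\infty)\).  On
  this sector, \(\abs{1-\xi/p_j}\) has a positive lower bound
  independent of~\(j\).  The factors of~\(f(\xi)\) with
  \(p_j\le\abs{\xi}/2\) have absolute value at least~\(1\), the
  product of those with \(p_j\ge2\abs{\xi}\) has absolute value at
  least \(\prod_{i\ge0}(1-4^{-i}/2)\), and there is at most one other
  factor.  So~\(1/f\) is bounded on the sector, and the stalk
  vanishes.  This computes the two characteristic varieties.  The free
  submodule is given by~\eqref{eq:sequences}.

  By~\eqref{eq:sequences}, \(\Sol(\mathcal M)\) is the complex
  \(\Hol_X\to\Hol_X^2\), \(u\mapsto(Fu,Au)\), in degrees \(0\)
  and~\(1\).  Let~\(G\) be an open half-plane with~\(x_0\) on its
  boundary, and let \(Z\defeq\C\setminus G\).  The stalk of
  \(R\Gamma_Z\Hol_X\) at~\(x_0\) is concentrated in degree~\(1\),
  where it is
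  \[
  \mathcal C\defeq\varinjlim_\Delta{}\Hol(G\cap\Delta)/\Hol(\Delta);
  \]
  here~\(\Delta\) runs through the discs centred at~\(x_0\).  So the
  stalk of \(\mathcal H^2_Z(\Sol(\mathcal M))\) at~\(x_0\) is the
  cokernel of \((F,A)\colon\mathcal C\to\mathcal C^2\).

  We claim that \(Fu=0\) implies \(Au=0\) in~\(\mathcal C\).  Let
  \(u\in\Hol(G\cap\Delta)\) be such that~\(Fu\) extends to a bounded
  holomorphic function on~\(\Delta\).  Let
  \(v_j\defeq(d_jf)(\partial)u\).  Then \((\partial-p_j)v_j=Fu\).  The
  values of the~\(v_j\) at a fixed point of \(G\cap\Delta\) are
  bounded because the sequence~\((d_jf)\) is bounded in~\(\Ban\).  By
  variation of constants, \(v_j\) extends to~\(\Delta\) with
  \(\abs{v_j}\le Ce^{Cp_j}\).  So the series
  \[
  Au=\sum_je^{-p_j^2}x^{j-1}e^{-p_jx}\lambda_jv_j
  \]
  converges uniformly on~\(\Delta\).  This proves the claim.

  It follows that \((0,1/(x-x_0))\) has a non-zero class in the
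  cokernel.  By the definition of the micro-support
  \cite[Section~5.1]{KS:Sheaves}, the inner conormal of~\(Z\)
  at~\(x_0\) belongs to the micro-support of \(\Sol(\mathcal M)\).
  All non-zero covectors arise in this way, and the micro-support is
  closed.
\end{proof}

This does not contradict the microlocal theory of complexes of free
\(\Dinf_X\)-modules in~\cite{KS:Study}.  When we tensor the free
resolution of~\(\mathcal M\) with~\(\ER_X\), the relation \(A=BF\)
produces non-zero homology in degree one at each non-zero covector.
So the derived microlocalisation of~\(\mathcal M\) does have full
support.  The example shows that the derived tensor product cannot be
replaced by the ordinary one.

\end{document}
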